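\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ind}{\mathbf 1}
\newcommand{\les}{\lesssim}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\dens}{\overline{\operatorname{dens}}}
\newcommand{\dK}{d_{\rm Kol}}
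\newcommand{\dW}{d_{\rm Wass}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Sharp ASCLT for HAM with L\'evy noise]{Necessary and sufficient conditions and exact rates in the almost sure central limit theorem for the hyperbolic Anderson model with L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the spatial integrals of the one-dimensional hyperbolic Anderson model, driven by an arbitrary pure-jump L\'evy white noise, satisfy the almost sure central limit theorem (ASCLT). Balan, Xia, and Zheng proved the ASCLT for L\'evy measures with finite moments of orders $1+\alpha$ and $2+2\alpha$. We show that it holds with some doubling normalization if and only if the large jumps have moments of all orders $p<2$. This covers noises for which the ordinary central limit theorem fails under every normalization. For unrestricted normalizations we give a necessary and sufficient condition in terms of a single random variable, and we verify it for a noise with no moment of positive order. Finally, for every centered noise with finite variance, we find the exact almost sure order of convergence in the Kolmogorov and Wasserstein distances.
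\end{abstract}

\maketitle

\section{Introduction}

We consider the hyperbolic Anderson model
\begin{align}\label{SWE}
\begin{cases}
(\partial_t^2-\partial_x^2)u=u\dot L,\\
u(0,\cdot)=1,\quad \partial_tu(0,\cdot)=0,
\end{cases}
\qquad (t,x)\in\R_+\times\R,
\end{align}
where $\dot L$ is a pure-jump L\'evy white noise on which no moment condition is imposed. The definitions are in Section \ref{SS13}. Throughout, $t_0>0$ is fixed and
\[
F_\theta\coloneqq\int_{-\theta}^{\theta}[u(t_0,x)-1]\,dx .
\]
When the noise is centered and has finite variance, we put $\s_\theta^2\coloneqq\Var(F_\theta)$ and $\wt F_\theta\coloneqq F_\theta/\s_\theta$.

\subsection{Central limit theorems for spatial integrals}

Gaussian fluctuations of spatial integrals were found for the stochastic heat equation by Huang, Nualart, and Viitasaari \cite{HNV}. For L\'evy noise with finite variance, Balan and Zheng proved quantitative central limit theorems (CLTs) for \eqref{SWE} in \cite{BZ24} and for the nonlinear wave equation in \cite{BZ26}. Colored L\'evy noise is treated in \cite{BS}, and the parabolic model in \cite{BLW}. These works rest on Malliavin calculus. Li and Milesis \cite{LM} recently used instead the finite range of dependence of $u(t_0,\cdot)$, and obtained Berry--Esseen bounds under a moment of order $p>2$. Finite range of dependence is also our starting point.

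\subsection{Almost sure central limit theorems}

The almost sure central limit theorem (ASCLT) of \cite{Bro,Sch,LP} recovers the standard normal law $\g$ from the logarithmic averages of a single trajectory.

\begin{definition}
A measurable process $\{Y_\theta\}_{\theta\ge1}$ satisfies the ASCLT if, almost surely, the measures $\frac1{\log T}\int_1^T\delta_{Y_\theta}\frac{d\theta}{\theta}$ converge weakly to $\g$ as $T\to\infty$.
\end{definition}

For sums of i.i.d.\ variables, the ASCLT can hold when the CLT fails \cite{BDM}. Its relation with the CLT along sets of logarithmic density one, and necessary and sufficient conditions for it, are due to Berkes and Dehling \cite{BD93,BD94} and Berkes \cite{Ber}. Cs\"org\H{o} and Horv\'ath \cite{CH} studied the fluctuations of logarithmic averages through a coupling with the Ornstein--Uhlenbeck process. These i.i.d.\ results are the models for ours.

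We study $Y_\theta=(F_\theta-b_\theta)/a_\theta$, where $a_\theta>0$ and $b_\theta$ are always deterministic and measurable. Some restriction on this pair is needed. Otherwise one could make $F_\theta/a_\theta$ tend to zero almost surely and let the deterministic function $b_\theta/a_\theta$ produce the limit $\g$. We therefore either restrict the size of $a_\theta$, or center at the smallest median $\med F_\theta$. Note that any CLT remains valid with this centering. We call $a$ \emph{doubling} if $a_{\theta'}\le Ca_\theta$ whenever $1\le\theta\le\theta'\le2\theta$. Every regularly varying function is doubling after a change on a bounded set.

\subsection{The L\'evy noise and the main results}\label{SS13}

Let $\nu\neq0$ be a measure on $\R_0=\R\setminus\{0\}$ with $\int\min(1,z^2)\,\nu(dz)<\infty$, and write $m_p=\int|z|^p\nu(dz)$. Let $N$ be a Poisson random measure on $\R_+\times\R\times\R_0$ with intensity $ds\,dy\,\nu(dz)$, and let $\wh N$ be its compensated version. For $\fb\in\R$, set
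\[
L(A)=\fb\,{\rm Leb}(A)+\int_{A\times\{|z|\le1\}}z\,d\wh N+\int_{A\times\{|z|>1\}}z\,dN .
\]
The noise is \emph{centered} if $\int_{|z|>1}|z|\,\nu(dz)<\infty$ and $\fb=-\int_{|z|>1}z\,\nu(dz)$. With $G_t(x)=\frac12\ind_{\{|x|<t\}}$, equation \eqref{SWE} means
\begin{align}\label{mild}
u(t,x)=1+\int_0^t\int_\R G_{t-s}(x-y)u(s,y)\,L(ds,dy).
\end{align}
By the solution we mean a measurable version of the limit in probability of the Picard iterates; see Lemma \ref{lem:str}. It is the solution of \cite{BN} for centered noise with $m_2<\infty$. In general it is the usual solution, obtained by discarding the jumps larger than $K$ and letting $K\to\infty$; see \cite{Jim}.

The result that we improve is the following.

\begin{theorem}[Balan, Xia, and Zheng \cite{BXZ}]\label{thm:BXZ}
If the noise is centered and $m_{1+\alpha}+m_{2+2\alpha}<\infty$ for some $\alpha\in(0,1]$, then $\{\wt F_\theta\}_{\theta\ge1}$ satisfies the ASCLT.
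\end{theorem}

It has been extended to the nonlinear equation when $m_4<\infty$ \cite{BZ26}, and to colored noise \cite{BKS}. Our first theorem gives the exact moment conditions.

\begin{theorem}\label{thm:mom}
Let $\nu\ne0$ and $\fb$ be arbitrary.

{\rm(i)} The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $\int_{|z|>1}|z|^p\,\nu(dz)<\infty$ for every $p<2$.
\item[\rm(b)] $(F_\theta-\med F_\theta)/a_\theta$ satisfies the ASCLT for some doubling $a$.
\item[\rm(c)] $(F_\theta-b_\theta)/a_\theta$ satisfies the ASCLT for some $b_\theta$ and some $a_\theta\le\theta^{1/2+o(1)}$.
\end{itemize}
In this case $(F_\theta-\E F_\theta)/a_\theta$ satisfies the ASCLT for a doubling $a_\theta=\theta^{1/2+o(1)}$.

{\rm(ii)} The ASCLT holds for some $b_\theta$ and some $a_\theta=O(\sqrt\theta)$ if and only if $m_2<\infty$. For every centered noise with $m_2<\infty$, it holds for $\{\wt F_\theta\}_{\theta\geq1}$.
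\end{theorem}

Next we remove all restrictions on $a_\theta$. Let $u'$ be the solution obtained by replacing the noise in the strip $\R_+\times[0,2t_0)$ with an independent copy. Define
\begin{align}\label{defZ}
Z\coloneqq\int_\R[u(t_0,x)-u'(t_0,x)]\,dx,\qquad h(x)\coloneqq\E\min\Big(\frac{Z^2}{x^2},1\Big),
\end{align}
and let $q_\theta\coloneqq\inf\{x\ge1:\theta h(x)\le1\}$.

\begin{theorem}\label{thm:gen}
Let $\nu\ne0$ and $\fb$ be arbitrary. There exists $a_\theta>0$ such that $(F_\theta-\med F_\theta)/a_\theta$ satisfies the ASCLT if and only if
\begin{align}\label{crit}
\int_1^T\PP(|Z|>q_\theta)\,d\theta=o(\log T)\qquad\text{as }T\to\infty .
\end{align}
\end{theorem}

The first example below shows that Theorem \ref{thm:mom} reaches beyond the range of the CLT. The second shows that ``doubling'' cannot be deleted from (b).

\begin{proposition}\label{prop:ex}
Let $\fb=0$. There are finite symmetric L\'evy measures of each of the following two kinds.
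\begin{itemize}
\item[\rm(i)] Condition {\rm(a)} holds, but $(F_\theta-b_\theta)/a_\theta$ does not converge in law to $\g$ for any $a_\theta,b_\theta$.
\item[\rm(ii)] Condition \eqref{crit} holds, but $\int_{|z|>1}\log|z|\,\nu(dz)=\infty$.
\end{itemize}
\end{proposition}

Our last theorem gives the speed of convergence. For centered noise with $m_2<\infty$, put
\[
\mu_T\coloneqq\frac1{\log T}\int_1^T\delta_{\wt F_\theta}\frac{d\theta}\theta,\qquad
\Lambda(S)\coloneqq\int_{\R_0}z^2\min\big(\log_+(z^2),S\big)\,\nu(dz),
\]
and, with $\vartheta=t_0\sqrt{m_2/2}$,
\[
\eps_T\coloneqq\sqrt{\frac{2\log\log\log T}{\log T}},\qquad
\beta_T\coloneqq\frac{\Lambda(\log T)}{\log T},\qquad
\kappa\coloneqq\frac{\vartheta\cosh\vartheta-\sinh\vartheta}{2m_2(\sinh\vartheta-\vartheta)} .
\]
By dominated convergence, $\beta_T\to0$.

\begin{theorem}\label{thm:rate}
Let the noise be centered with $0<m_2<\infty$. The following hold almost surely.

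{\rm(i)} For ${\rm dist}=\dK$ and for ${\rm dist}=\dW$,
\[
0<\limsup_{T\to\infty}\frac{{\rm dist}(\mu_T,\g)}{\eps_T+\beta_T}<\infty .
\]

{\rm(ii)} If $\beta_T=o(\eps_T)$, then
\[
\limsup_{T\to\infty}\frac{\dK(\mu_T,\g)}{\eps_T}=\sqrt{\log2},\qquad
\limsup_{T\to\infty}\frac{\dW(\mu_T,\g)}{\eps_T}=2 .
\]

{\rm(iii)} Along any sequence $T\to\infty$ on which $\eps_T=o(\beta_T)$,
\[
\frac{\dK(\mu_T,\g)}{\beta_T}\to\frac{\kappa}{2\sqrt{2\pi e}},\qquad
\frac{\dW(\mu_T,\g)}{\beta_T}\to\frac{\kappa}{\sqrt{2\pi}} .
\]
\end{theorem}

\begin{remark}
(i) Part (ii) of Theorem \ref{thm:rate} applies when $\int z^2(\log_+|z|)^{1/2}\nu(dz)<\infty$, and hence under the hypothesis of Theorem \ref{thm:BXZ}. If $\nu(dz)=z^{-3}(\log z)^{-1-r}\ind_{\{z>e\}}dz$ with $0<r<\frac12$, then $\beta_T\asymp(\log T)^{-r}$ and part (iii) applies.

(ii) Given the finite range of dependence, the sufficiency of $m_2<\infty$ is close to known results for mixing sequences \cite{PS}. The main points here are the infinite-variance range, the converse statements, and the rates.

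(iii) Condition \eqref{crit} involves the law of $Z$. Outside the setting of Theorem \ref{thm:mom}, we do not have an equivalent condition that is explicit in $\nu$.
\end{remark}

Section \ref{S2} contains the preliminaries. Theorems \ref{thm:mom} and \ref{thm:gen} and Proposition \ref{prop:ex} are proved in Section \ref{S3}, and Theorem \ref{thm:rate} in Section \ref{S4}. Two technical lemmas are proved in Appendix \ref{APP}.

\section{Preliminaries}\label{S2}

\subsection{Notations}

Unless stated otherwise, positive constants $c,C$ and those implicit in $\les$ may depend on $(\nu,\fb,t_0)$. We write $\Phi$ and $\varphi$ for the distribution function and the density of $\g$, and $Y$ for a variable with law $\g$. The distances $\dK$ and $\dW$ are the $L^\infty(\R)$ and $L^1(\R)$ distances between distribution functions. The concentration function of $X$ is $Q(X;x)=\sup_y\PP(|X-y|\le x)$.

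The upper logarithmic density of a Borel set $A$ is
\[
\dens(A)=\limsup_{T\to\infty}\frac1{\log T}\int_1^T\ind_A(\theta)\frac{d\theta}{\theta}.
\]
We call $A$ \emph{full} if $\dens(A^c)=0$. We use the standard fact that countably many nonnegative functions whose logarithmic averages tend to zero all tend to zero along one full set.

Let $N_1$ be the restriction of $N$ to $\{|z|>1\}$; its points are the \emph{large atoms}. For bounded $A\subset\R_+\times\R$, let $\Pi(A)=\prod(1+|z|)$, where the product is over the large atoms $(s,y,z)$ with $(s,y)\in A$. Then
\begin{align}\label{expf}
\E[\Pi(A)^p]=\exp\Big({\rm Leb}(A)\int_{|z|>1}\big[(1+|z|)^p-1\big]\nu(dz)\Big).
\end{align}
Finally, $D_\xi X$ is the change in a functional $X$ of $N$ when the atom $\xi=(s,y,z)$ is added. See \cite{LaP} for \eqref{expf} and for the Mecke formula.

\subsection{Preliminary results}

We use the following known results. The constants in (T2) and (T3) are absolute.

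\begin{itemize}
\item[(T1)] (Efron--Stein \cite[Theorem 3.1]{BLM}.) If $X\in L^2$ is a function of independent variables and $X^{(k)}$ is obtained by resampling the $k$th one, then $\Var X\le\frac12\sum_k\E(X-X^{(k)})^2$.

\item[(T2)] (Esseen \cite{Ess}.) If $\xi_i$ are independent and $\xi_i'$ are independent copies of them, then
\[
Q\Big(\sum_i\xi_i;x\Big)\le C\Big(\sum_i\E\min\big((\xi_i-\xi_i')^2/x^2,1\big)\Big)^{-1/2}.
\]

\item[(T3)] (Stein's method for local dependence \cite[Section 3.2]{Ross}.) If $\xi_i$ are centered, uncorrelated, $1$-dependent and bounded by $B$, and $v=\sum_i\E\xi_i^2$, then $\dW(\sum_i\xi_i,\sqrt v\,Y)\le CB$.

\item[(T4)] (Sakhanenko \cite{Sak}.) Let $p>2$. Independent centered $\xi_1,\dots,\xi_n\in L^p$ can be coupled with independent centered Gaussian variables $\zeta_i$ of the same variances so that $\E\max_k|\sum_{i\le k}(\xi_i-\zeta_i)|^p\le C_p\sum_i\E|\xi_i|^p$.

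\item[(T5)] (\cite[Lemma 3.1]{BXZ}.) If $\{Y_\theta\}$ is a uniformly bounded measurable process with $|\E[Y_\theta Y_w]|\le C(\theta/w)^{1/2}$ for $1\le\theta<w$, then $\frac1{\log T}\int_1^TY_\theta\frac{d\theta}{\theta}\to0$ almost surely.
\end{itemize}

The next lemma, proved in Appendix \ref{APP}, collects the basic properties of the solution.

\begin{lemma}\label{lem:str}
Let $t\le t_0$ and $K_{t,x}=\{(s,y):s>0,\ |x-y|<t-s\}$.
\begin{itemize}
\item[\rm(i)] The Picard iterates of \eqref{mild} converge in probability. The limit $u(t,x)$ is a measurable function, the same for all $x$, of the noise in $K_{t,x}$ translated by $-x$.
\item[\rm(ii)] $\E[u(t,x)^4\,|\,N_1]\le C\,\Pi(K_{t,x})^4$.
\item[\rm(iii)] $\PP(Z\ne0)>0$, and $\PP(|Z|>x)\ge c\,\nu(|z|>Cx)$ for all $x\ge C$.
\end{itemize}
\end{lemma}

By (ii), \eqref{expf}, Minkowski's inequality and (iii), we have for $1\le p\le2$
\begin{align}\label{equiv}
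\int_{|z|>1}|z|^p\nu(dz)<\infty\iff\E|u(t_0,0)|^p<\infty\iff\E|Z|^p<\infty .
\end{align}
The function $h$ in \eqref{defZ} is positive, continuous and nonincreasing, and it tends to zero. The function $V(x)\coloneqq x^2h(x)=\E\min(Z^2,x^2)$ is nondecreasing, and
\begin{align}\label{hineq}
h(x)\le\lambda^2h(\lambda x)\le h(x)+\lambda^2\,\PP(|Z|>x),\qquad\lambda\ge1 .
\end{align}
Moreover, $q_\theta\uparrow\infty$ and $\theta\,\PP(|Z|>q_\theta)\le\theta h(q_\theta)\le1$. Once $q_\theta>1$, we have $\theta h(q_\theta)=1$, so that $q_\theta^2/\theta=V(q_\theta)$ is nondecreasing.

\subsection{Decomposition into strips}\label{SS23}

For $k\in\mathbb Z$, let $\eta_k$ be the restriction of $N$ to the strip $(0,t_0)\times[2kt_0,2(k+1)t_0)$, translated to the origin. The $\eta_k$ are i.i.d. Put $I_k=[(2k-1)t_0,(2k+1)t_0)$. By Lemma \ref{lem:str}-(i), there is a measurable $\Psi$ with
\[
X_k\coloneqq\int_{I_k}[u(t_0,x)-1]\,dx=\Psi(\eta_{k-1},\eta_k).
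\]
Replacing $\eta_k$ by an independent copy $\eta_k'$ changes $u(t_0,\cdot)$ only on $I_k\cup I_{k+1}$. Let $Z_k$ be the resulting decrease of $X_k+X_{k+1}$. It is a function of $(\eta_{k-1},\eta_k,\eta_k',\eta_{k+1})$ and has the law of $Z$.

Call $k$ \emph{interior for $\theta$} if $I_k\cup I_{k+1}\subset[-\theta,\theta]$. There are at most $\theta/t_0$ such indices, and resampling one of them turns $F_\theta$ into $F_\theta-Z_k$. At most four other indices, the \emph{boundary indices}, affect $F_\theta$. Resampling one of these changes $F_\theta$ by at most a copy of the finite variable $\int|u(t_0,x)-u'(t_0,x)|\,dx$.

Suppose now that $\E|u(t_0,0)|<\infty$. Following Gordin \cite{Gor}, put
\[
P_k=\E[X_{k+1}|\eta_k]-\E X_0,\qquad d_k=X_k-\E X_0+P_k-P_{k-1},\qquad M_n=\sum_{1\le|k|\le n}d_k .
\]
Then $d_k$ is a function of $(\eta_{k-1},\eta_k)$ and $\E[d_k|\eta_{k-1}]=0$. The stationary sequence
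\[
\rho_k=1+\sum_{|i-k|\le1}\Big(|P_i|+\int_{I_i}|u(t_0,x)-\E u(t_0,x)|\,dx\Big)
\]
dominates $|d_k|$, and it lies in $L^p$ whenever $u(t_0,0)$ does ($p\geq1$). Telescoping gives
\begin{align}\label{mart}
|F_\theta-\E F_\theta-M_n|\le\rho_0+\rho_n+\rho_{-n},\qquad n=\lfloor\theta/(2t_0)\rfloor .
\end{align}
Also $Z_0=d_0+d_1-d_0'-d_1'$, where the primes indicate that $\eta_0$ is resampled. Hence
\begin{align}\label{hd}
\PP(d_0\ne0)>0\qquad\text{and}\qquad h(x)\le16\,\E\min(d_0^2/x^2,1).
\end{align}
For $x>0$, let
\[
\wh d_k(x)=d_k\ind_{\{|d_k|\le x\}}-\E\big[d_k\ind_{\{|d_k|\le x\}}\,\big|\,\eta_{k-1}\big],\qquad R(x)=\E\big[|d_0|;|d_0|>x\big].
\]
The $\wh d_k(x)$ are $1$-dependent martingale differences bounded by $2x$. The subtracted term is bounded by $x$, and it equals $-\E[d_k\ind_{\{|d_k|>x\}}|\eta_{k-1}]$. Therefore
\begin{align}\label{trunc}
\E|d_k-\wh d_k(x)|\le2R(x),\qquad 0\le\E[d_0^2;|d_0|\le x]-\E[\wh d_k(x)^2]\le xR(x).
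\end{align}

\section{Proofs of the necessary and sufficient conditions}\label{S3}

\subsection{Estimates that require no moments}

\begin{lemma}\label{lem:three}
There are constants $C,\theta_0$ and a function $\omega(x)$ tending to zero as $x\to\infty$ such that, for all $\theta\ge\theta_0$ and $x>0$,
\begin{align}
\PP(|F_\theta-\med F_\theta|>x)&\le C\theta h(x)+\omega(x),\label{up}\\
Q(F_\theta;x)&\le C(\theta h(x))^{-1/2}.\label{anti}
\end{align}
Moreover, if $\delta\in(0,1]$, $l\ge1$ is an integer, $\theta\ge l\theta_0$ and $\theta\,\PP(|Z|>x)\ge\delta$, then
\begin{align}\label{tail}
1-Q(F_\theta;lx/2)\ge\big(\delta/(Cl)\big)^l .
\end{align}
\end{lemma}

\begin{proof}
Let $X$ be $(F_\theta-\med F_\theta)/x$ projected onto $[-1,1]$. Zero is a median of $X$, so $|\E X|^2\le\Var X$ and $\E X^2\le2\Var X$. Now (T1) gives \eqref{up}, with $\omega(x)$ coming from the boundary indices.

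Let $\mathcal I$ be the set of even interior indices, so that $n=|\mathcal I|\asymp\theta$, and let $\mathcal E=\s(\eta_k:k\notin\mathcal I)$. Given $\mathcal E$, the variable $F_\theta$ is a constant plus the sum of the independent variables $X_k+X_{k+1}$, $k\in\mathcal I$. Their symmetrizations are the $Z_k$. The variables $w_k=\E[\min(Z_k^2/x^2,1)|\mathcal E]$ lie in $[0,1]$, have mean $h(x)$, and depend only on $(\eta_{k-1},\eta_{k+1})$. Thus $\Var(\sum_{\mathcal I}w_k)\le3nh(x)$. By Chebyshev's inequality and the conditional form of (T2),
\[
Q(F_\theta;x)\le\frac{12}{nh(x)}+\frac{C}{\sqrt{nh(x)}} .
\]
Since $Q\le1$, this proves \eqref{anti}.

For \eqref{tail}, resample all strips in $\mathcal I$. This gives a copy $F_\theta'$ of $F_\theta$ with $F_\theta-F_\theta'=\sum_{\mathcal I}Z_k$. The $Z_k$ with $k\in\mathcal I\cap4\mathbb Z$ are independent. Split them into $l$ groups of size at least $c\theta/l$. With probability at least $(c'\delta/l)^l$, each group contains a term with $|Z_k|>x$. Given $\mathcal E$ and $(|Z_k|)_{k\in\mathcal I}$, the signs of the $Z_k$ are independent and symmetric. So, with conditional probability at least $2^{-l-1}$, the $l$ chosen terms are positive and the remaining sum is nonnegative. For every $y$, it follows that
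\[
2\,\PP(|F_\theta-y|>lx/2)\ge\PP(F_\theta-F_\theta'>lx)\ge2^{-l-1}(c'\delta/l)^l.\qedhere
\]
\end{proof}

The next lemma follows the first proof in \cite{BXZ}, with (T1) in place of the Clark--Ocone formula.

\begin{lemma}\label{lem:as}
Suppose that $\sup_{\theta\ge1}\theta h(a_\theta)<\infty$ and that $(F_\theta-b_\theta)/a_\theta$ converges in law to $\g$ along a full set. Then both $(F_\theta-b_\theta)/a_\theta$ and $(F_\theta-\med F_\theta)/a_\theta$ satisfy the ASCLT.
\end{lemma}

\begin{proof}
The hypothesis remains true with $\med F_\theta$ in place of $b_\theta$, so it suffices to treat $b_\theta$. Let $f$ be bounded and Lipschitz, and put $f_\theta=f((F_\theta-b_\theta)/a_\theta)$. The variable $F_\theta$ depends on a set $\mathcal J$ of $O(\theta)$ strips, all of which are interior for $w$ if $w\ge\theta+4t_0$. For such $w$, Jensen's inequality and (T1) give
\[
\Cov(f_\theta,f_w)^2\le\|f\|_\infty^2\Var\big(\E[f_w|\eta_k,k\in\mathcal J]\big)\le C_f\,\theta h(a_w)\le C_f'\,\theta/w .
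\]
For $1\le\theta<w<\theta+4t_0$ the final bound is trivial. The logarithmic average of $\E f_\theta$ tends to $\int f\,d\g$. By (T5), so does that of $f_\theta$, almost surely. It remains to let $f$ run through a countable convergence-determining class.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}\label{SS32}

\emph{Necessity.} If $(F_\theta-b_\theta)/a_\theta$ satisfies the ASCLT, then bounded convergence gives
\begin{align}\label{AV}
\frac1{\log T}\int_1^T\PP(|F_\theta-b_\theta|\le\lambda a_\theta)\frac{d\theta}\theta\to\PP(|Y|\le\lambda),\qquad\lambda>0 .
\end{align}
Assume this with $b_\theta=\med F_\theta$, and consider the sets
\[
A_{\eps,\delta}=\{\theta:\theta\,\PP(|Z|>\eps a_\theta)\ge\delta\},\qquad B_K=\{\theta:\theta h(a_\theta)\notin[1/K,K]\}.
\]
By \eqref{tail} and \eqref{AV}, $\dens(A_{\eps,\delta})(\delta/(Cl))^l\le\PP(|Y|>l\eps/2)$ for every $l$. Letting $l\to\infty$, we get
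\begin{align}\label{Anull}
\dens(A_{\eps,\delta})=0\qquad\text{for all }\eps,\delta\in(0,1].
\end{align}

Let $K$ be large. If $\theta h(a_\theta)>K$, then $\theta h(K^{1/4}a_\theta)>K^{1/2}$ by \eqref{hineq}. Hence \eqref{anti} gives $\PP(|F_\theta-b_\theta|>K^{1/4}a_\theta)\ge\frac12$. If $\theta h(a_\theta)<1/K$, then $\theta h(K^{-1/4}a_\theta)<K^{-1/2}$, and $a_\theta\to\infty$ along such $\theta$. Hence \eqref{up} gives $\PP(|F_\theta-b_\theta|\le K^{-1/4}a_\theta)\ge\frac12$ for all large such $\theta$. By \eqref{AV},
\begin{align}\label{Bsmall}
\dens(B_K)\le2\,\PP(|Y|>K^{1/4})+2\,\PP(|Y|\le K^{-1/4})\xrightarrow{K\to\infty}0 .
\end{align}

Take $\delta=1/(2K)$ and $\eps^2=1/(4K)$. For $\theta\notin A_{\eps,\delta}\cup B_K$, \eqref{hineq} yields
\[
\theta h(\eps a_\theta)\ge\eps^{-2}\big(\theta h(a_\theta)-\theta\,\PP(|Z|>\eps a_\theta)\big)\ge2 .
\]
Thus $q_\theta\ge\eps a_\theta$ and $\theta\,\PP(|Z|>q_\theta)<\delta$. The last quantity is always at most one, so the upper limit of its logarithmic average is at most $\delta+\dens(B_K)$. Letting $K\to\infty$ proves \eqref{crit}.

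\medskip
\emph{Sufficiency.} Assume \eqref{crit}. For $\eps\in(0,1)$ and large $\theta$, we have $\eps q_\theta\ge q_{\eps^2\theta}$. So the logarithmic average of $\theta\,\PP(|Z|>\eps q_\theta)$ also tends to zero. Using \eqref{hineq}, we find a full set $\Theta$ along which
\begin{align}\label{Lind}
\theta\,\PP(|Z|>\lambda q_\theta)\to0\quad\text{and}\quad\theta h(\lambda q_\theta)\to\lambda^{-2}\qquad\text{for every }\lambda>0 .
\end{align}
By \eqref{up}, the variables $(F_\theta-\med F_\theta)/q_\theta$ are tight as $\theta\to\infty$ in $\Theta$. Let $\pi$ be their limit law along a sequence in $\Theta$. We show that $\pi$ is Gaussian by means of a Poincar\'e inequality, in the spirit of \cite{BU}.

Fix an integer $l$. Cut $[-\theta,\theta]$ into $l$ equal intervals, and shorten each by $t_0$ at both ends. By Lemma \ref{lem:str}-(i), $F_\theta$ is the sum of $l$ independent copies of $F_{\theta'}$, where $\theta'=\theta/l-t_0$, and of a tight error. By \eqref{up}, $W_\theta=(F_{\theta'}-\med F_{\theta'})/q_\theta$ converges in law to some $\pi_l$ along a subsequence. Then $\pi$ is a translate of $\pi_l^{*l}$.

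Let $f\in C^1(\R)$ have compactly supported derivative, and let $\omega_{f'}$ be the modulus of continuity of $f'$. Fix $\eps\in(0,1)$ and apply (T1) to $f(W_\theta)$. The boundary indices contribute $o(1)$ because $q_\theta\to\infty$. By \eqref{Lind}, so do the events $\{|Z_k|>\eps q_\theta\}$. Hence
\[
2\Var f(W_\theta)\le\E\big[(|f'(W_\theta)|+\omega_{f'}(\eps))^2\,\Sigma\big]+o(1),\qquad\Sigma=\sum_k\min(Z_k^2/q_\theta^2,\eps^2),
\]
where $k$ runs over the interior indices for $\theta'$. We have $\E\Sigma\le1/(lt_0)$. Since the $Z_k$ are $2$-dependent, also $\Var\Sigma\le5\eps^2/(lt_0)$. Letting $\theta\to\infty$ and then $\eps\to0$, we obtain
\[
\Var_{\pi_l}(f)\le K_l\int(f')^2d\pi_l,\qquad K_l=\frac1{2lt_0}.
\]
Apply this to smooth truncations of $x$, and then of $(x-\bar x)^2$, where $\bar x$ is the mean of $\pi_l$. By Fatou's lemma, $\pi_l$ has variance at most $K_l$ and fourth central moment at most $5K_l^2$. As $lK_l^2\to0$, Lyapunov's theorem shows that $\pi$ is Gaussian, possibly degenerate.

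By \eqref{anti} and \eqref{Lind}, $\pi$ gives mass at most $C\lambda$ to every open interval of length $2\lambda$. So its variance is at least a constant $c^2>0$ that does not depend on the sequence. Zero is a median of $\pi$, so $\pi$ is centered. Now put
\[
a_\theta=\max\Big(\frac{\med|F_\theta-\med F_\theta|}{\med|Y|},\ \frac c2\,q_\theta\Big).
\]
Along the sequence, $a_\theta/q_\theta$ tends to the standard deviation of $\pi$. Therefore $(F_\theta-\med F_\theta)/a_\theta$ converges in law to $\g$ along $\Theta$. By \eqref{hineq}, $\theta h(a_\theta)$ is bounded, and Lemma \ref{lem:as} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:mom}}\label{SS33}\mbox{}

\step{Step (i): (a) implies (b) and (c).}
Let $H(x)=\E\min(d_0^2,x|d_0|)$. This function is positive, continuous and nondecreasing, and $H(x)/x$ is nonincreasing. For $\theta>0$, define $a_\theta>0$ by
\[
t_0a_\theta^2=\theta H(a_\theta).
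\]
Then $a_\theta/\sqrt\theta$ is nondecreasing and $a_\theta/\theta$ is nonincreasing, so $a$ is doubling. By \eqref{equiv}, $H(x)\le x^\eps\,\E|d_0|^{2-\eps}<\infty$ for every $\eps\in(0,1)$. Thus $a_\theta=\theta^{1/2+o(1)}$, and the nondecreasing function $\phi(s)=\log H(a_{e^s})$ is $o(s)$. By \eqref{hd}, $\theta h(a_\theta)\le16t_0$.

Fix $\lambda\in(0,1)$, and put $x=\lambda a_\theta$ and $\alpha_\theta=1-H(x/2)/H(a_\theta)\in[0,1]$. Since $a_{\lambda^2\theta/4}\le x/2$,
\[
\alpha_{e^s}\le\phi(s)-\phi\big(s-\log(4/\lambda^2)\big).
\]
The integral of the right side over $[0,S]$ is $o(S)$. So the logarithmic average of $\alpha_\theta$ tends to zero. Next,
\[
xR(x)\le2\big(H(x)-H(x/2)\big)\le2\alpha_\theta H(a_\theta),\qquad\E[d_0^2;|d_0|\le x]=H(x)-xR(x).
\]
With $n=\lfloor\theta/(2t_0)\rfloor$ and $\wh M_n=\sum_{1\le|k|\le n}\wh d_k(x)$, \eqref{trunc} now gives
\[
\E|M_n-\wh M_n|\le\frac{4\alpha_\theta a_\theta}{\lambda},\qquad1-5\alpha_\theta-\frac{2t_0}{\theta}\le\frac{\E\wh M_n^2}{a_\theta^2}\le1 .
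\]
Together with \eqref{mart} and (T3), this yields
\[
\dW\Big(\frac{F_\theta-\E F_\theta}{a_\theta},Y\Big)\les\lambda+\frac{\alpha_\theta}{\lambda}+\frac1{\sqrt\theta}.
\]
As $\lambda$ is arbitrary, the left side has logarithmic average tending to zero, and so it tends to zero along a full set. Lemma \ref{lem:as} gives (b), (c) and the last assertion of part (i).

If $m_2<\infty$, then $H(x)\to\E d_0^2$. By \eqref{mart}, $a_\theta^2\sim\theta\,\E d_0^2/t_0\sim\Var F_\theta$. This proves the positive assertions of part (ii).

\step{Step (ii): (b) implies (c).}
Let $a$ be as in (b), and put $g(s)=\log(a_{e^s}^2e^{-s})$. By the doubling property, $g$ is locally bounded and $g(s+v)-g(s)\le C$ for $0\le v\le1$. Fix $K$ and an integer $l$. Choose $\lambda\ge1$ such that $a_{\theta'}\le\lambda a_\theta$ whenever $\theta'=e^l\theta$. If $\theta,\theta'\notin B_K$ and $\theta\notin A_{1,\lambda^{-2}}$, then \eqref{hineq} gives
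\[
\frac{a_{\theta'}^2}{\theta'}\le KV(a_{\theta'})\le KV(\lambda a_\theta)\le K(K+1)\frac{a_\theta^2}{\theta}.
\]
For all other $\theta=e^s$ we use $g(s+l)-g(s)\le Cl$. By \eqref{Anull},
\[
\limsup_{S\to\infty}\frac1S\int_0^S[g(s+l)-g(s)]\,ds\le\log(K^2+K)+2Cl\,\dens(B_K).
\]
The integral equals $\int_S^{S+l}g-\int_0^lg$, which is at least $l\,g(S+l)-O(1)$. Divide by $l$, let $l\to\infty$, and then let $K\to\infty$ using \eqref{Bsmall}. We get $\limsup g(S)/S\le0$, that is, $a_\theta\le\theta^{1/2+o(1)}$.

\step{Step (iii): (c) implies (a).}
If (a) fails, then $\E|Z|^p=\infty$ for some $p\in[1,2)$, by \eqref{equiv}. Let $r=(2-p)/2$. Since $\PP(|Z|>x)\le V(x)/x^2$, there are $x_n\to\infty$ with $V(x_n)\ge x_n^r$. For $\theta\in[x_n^2,x_n^4]$, put $x=\theta^{1/2+r/16}$. Then $V(x)\ge\theta^{r/4}$, and $x\ge a_\theta$ if $n$ is large. By \eqref{anti},
\[
Q(F_\theta;a_\theta)\le\frac{Cx}{\sqrt{\theta V(x)}}\le C\theta^{-r/16}.
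\]
So the left side of \eqref{AV}, with $\lambda=1$ and $T=x_n^4$, is at most $\frac12+o(1)$. This contradicts $\PP(|Y|\le1)>\frac12$.

Finally, if $m_2=\infty$, then $V(x)\to\infty$ by \eqref{equiv}. Hence \eqref{anti} gives $Q(F_\theta;K\sqrt\theta)\to0$ for every $K$, and \eqref{AV} fails whenever $a_\theta=O(\sqrt\theta)$. This completes the proof of part (ii).\qed

\begin{remark}
In the finite-variance case, Step (i) uses only Lemma \ref{lem:str}-(i), square integrability, and $\Var F_\theta\asymp\theta$. These also hold when $u\dot L$ is replaced by $\s(u)\dot L$, with $\s$ Lipschitz, $\s(1)\ne0$ and centered noise; see \cite[Section 3.1]{LM} and \cite{BZ26}. Thus the ASCLT of \cite{BZ26} holds with $m_2<\infty$ in place of $m_4<\infty$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:ex}}

In both examples,
\[
\nu=\sum_{k\ge1}\frac{p_k}2(\delta_{x_k}+\delta_{-x_k}),\qquad x_1\ge4,\quad x_{k+1}\ge2x_k,\quad p_1\le\tfrac12,\quad p_{k+1}\le\tfrac12p_k .
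\]
An atom of $N$ has \emph{type $k$} if $|z|=x_k$. We write $C_k$ for constants that depend only on $t_0$ and $(x_i,p_i)_{i<k}$. The parameters are chosen inductively.

\step{Part (i).}
Take $p_k=x_k^{-2}\log x_k$, so that (a) holds. If only the types below $k$ are kept, the noise is centered with finite variance, and $\E F_\theta^2\le C_k\theta$ for $\theta\ge1$. Choose $x_k$ with $\log x_k\ge k^3C_k$.

Let $\theta_k=K/p_k$. Lemma \ref{lem:str}-(iii) gives $h(x_k)\ge cp_k$ for large $k$. By \eqref{anti}, we can fix $K$ so that $Q(F_{\theta_k};x_k)\le\frac12$ for large $k$. On the other hand, with probability bounded away from zero, there is no atom of type $k$ or higher in $(0,t_0)\times(-\theta_k-t_0,\theta_k+t_0)$. Given this event, $|F_{\theta_k}|>x_k/k$ has probability at most $K/k$, by Chebyshev's inequality. Hence $\liminf_kQ(F_{\theta_k};x_k/k)>0$.

If a CLT held with normalization $a_\theta$, the first estimate would force $x_k=O(a_{\theta_k})$ and the second would force $a_{\theta_k}=O(x_k/k)$. This is impossible.

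\step{Part (ii).}
Take $x_k=e^{1/p_k}$, so that $\int\log|z|\,\nu(dz)=\infty$. In this part $c$ and $C$ depend only on $t_0$. Put
\[
\mathsf e(s)=e^s\,\PP(|Z|>q_{e^s})\in[0,1],\qquad g(s)=\log V(q_{e^s}).
\]
Condition \eqref{crit} says that $\int_0^S\mathsf e(s)\,ds=o(S)$. If $q=q_{e^s}>1$, then $q_{e^{s+1}}\ge\sqrt e\,q$. For $|Z|>q$, the increase from $\min(Z^2,q^2)$ to $\min(Z^2,eq^2)$ may be small, so we compare with the next scale. With $q'=q_{e^{s+1}}$,
\[
V(q')-V(q)\ge(q'^2-q^2)\,\PP(|Z|>q')\ge(1-e^{-1})\,V(q')\,\mathsf e(s+1).
\]
Thus $\mathsf e(s+1)\le2(g(s+1)-g(s))$. It follows that
\begin{align}\label{eg}
\int_{S_1}^{S_2}\mathsf e(s)\,ds\le1+2\big(g(S_2)-g(S_1)\big)\qquad\text{if }S_1\le S_2\text{ and }q_{e^{S_1}}>1 .
\end{align}
We shall show that $g$ is nearly constant on long intervals.

A \emph{chain} is a sequence of atoms $(s_i,y_i,z_i)_{i\le n}$ with $(s_i,y_i)\in K_{s_{i+1},y_{i+1}}$ and $s_n<t_0$. There are no small jumps and no drift, so iterating \eqref{mild} gives
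\begin{align}\label{chain}
X_0+X_1=\sum_{\text{chains}}2^{1-n}z_1\cdots z_n\int_{I_0\cup I_1}G_{t_0-s_n}(x-y_n)\,dx .
\end{align}
Given $(s_n,y_n)$, the admissible positions of the other $n-1$ points have volume $(2s_n^2)^{n-1}/(2n-2)!$, by induction. Fix $k$, write $x=x_k$ and $\lambda=2t_0^2p_k$, and set
\[
\pi_n=\frac{\lambda^n}{(2n-1)!},\qquad\ell_n=\frac{(x/2)^n}{n},\qquad w_n=\pi_n\ell_n^2,\qquad W_n=1+\sum_{i=1}^nw_i .
\]
With $\pi_\infty=0$, we claim that
\begin{align}
h(y)&\le C(p_{k+1}+\pi_{n+1})+C_kW_n/y^2,&&1\le n\le\infty,\ y>0,\label{exup}\\
\PP(|Z|\ge c\ell_n)&\ge c\pi_n,&&1\le n\le x.\label{exlow}
\end{align}

The first term in \eqref{exup} bounds the probability that the relevant strips, before or after resampling, contain an atom of type above $k$ or a chain of $n+1$ atoms of type $k$. Off this event, \eqref{chain} involves only chains with $i\le n$ atoms of type $k$ and some number $j$ of atoms of lower type. Distinct chains are orthogonal, because the signs are independent and symmetric. With $\mathsf m=\frac12t_0^2\sum_{l<k}p_lx_l^2$, the sum over all such chains therefore has second moment at most
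\[
C\sum_{i\le n}\sum_{j\ge0}\binom{i+j}{j}\frac{(\lambda x^2/4)^i\,\mathsf m^j}{(2i+2j+1)!}\le Ce^{\mathsf m}\sum_{i\le n}\frac{(\lambda x^2/4)^i}{(2i+1)!}\le C_kW_n .
\]
This proves \eqref{exup}.

For \eqref{exlow}, consider the following event: $\eta_0'$ is empty, and the atoms in strips $-1,0,1$ form a single chain of $n$ atoms of type $k$, whose last point lies in strip $0$ and has $s_n\le t_0(1-\frac1{2n})$. Since $\nu(\R_0)\le1$, this event has probability at least $c\pi_n$. On it,
\[
Z=A+z_n(t_0-s_n)\prod_{i<n}(1+z_i/2),
\]
where $A$ does not depend on $z_n$. For at least one of the two signs of $z_n$, we get $|Z|\ge\frac{t_0x}{2n}(\frac x2-1)^{n-1}\ge c\ell_n$. This proves \eqref{exlow}.

Let $\mathsf s_n=\log(1/\pi_n)$ and $S_k=\log(1/\lambda)=\mathsf s_1$. Then $\mathsf s_n\ge nS_k$. Take $p_k$ small. If $n\le x$ and $s\ge\mathsf s_n+C$, then \eqref{exlow} gives $q_{e^s}\ge c\ell_n>1$, and hence $e^{g(s)}\ge cw_n$. If $q_{e^s}>1$ and $s\le\min(\mathsf s_{n+1},S_{k+1})-C$, then \eqref{exup} and the identity $e^sh(q_{e^s})=1$ give $e^{g(s)}\le C_kW_n$.

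Let $n_*=\lfloor x\sqrt\lambda/14\rfloor$. For small $p_k$ we have $1\le n_*\le x$ and $w_1\ge1$. Since $w_{n+1}/w_n\ge\lambda x^2/(96n^2)\ge2$ for $n\le n_*$, we have $W_n\le3w_n$ in this range. Also $W_\infty\le2\cosh(x\sqrt\lambda/2)\le e^{Cn_*}$. Provided that $S_{k+1}\ge\mathsf s_{n_*}$, these bounds and \eqref{eg} yield
\[
\int_{\mathsf s_n}^{\mathsf s_{n+1}}\mathsf e(s)\,ds\le C_k\quad(1\le n<n_*),\qquad\int_{\mathsf s_{n_*}}^{S_{k+1}}\mathsf e(s)\,ds\le C_kn_* .
\]
Consequently $\int_{S_k}^S\mathsf e(s)\,ds\le2C_kS/S_k$ for $S_k\le S\le S_{k+1}$. We choose the $p_k$ to decrease so fast that $S_k\ge2kC_k$ and $S_{k+1}\ge\max(2S_k,\mathsf s_{n_*})$ for every $k$. For $S_k\le S\le S_{k+1}$, we then have
\[
\int_0^S\mathsf e(s)\,ds\le S_1+\sum_{i<k}\frac{S_{i+1}}{i}+\frac Sk=o(S).
\]
This is \eqref{crit}.\qed

\section{Proof of Theorem \ref{thm:rate}}\label{S4}

In this section the noise is centered and $0<m_2<\infty$. Put $\lambda=\sqrt{m_2/2}$ and $\varsigma^2=\E d_0^2$. The It\^o isometry in \eqref{mild} gives $\E u(s,y)^2=\cosh(\lambda s)$ and
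\[
\s_\theta^2=m_2\int_0^{t_0}\int_\R\Big(\int_{-\theta}^\theta G_{t_0-s}(x-y)\,dx\Big)^2\cosh(\lambda s)\,dy\,ds .
\]
So $\s_\theta$ is positive and increasing. Comparing with \eqref{mart}, we find
\begin{align}\label{var}
\s_\theta=\varsigma\sqrt{\theta/t_0}+O(1),\qquad\varsigma^2=2t_0m_2\int_0^{t_0}(t_0-s)^2\cosh(\lambda s)\,ds=\frac{4t_0m_2(\sinh\vartheta-\vartheta)}{\lambda^3}.
\end{align}
We couple $\wt F_{e^s}$ with a slightly contracted Ornstein--Uhlenbeck process. The fluctuations of that process produce $\eps_T$. The contraction comes from the variance carried by jumps too rare to have been seen, and it produces $\beta_T$.

\subsection{The variance carried by large values}

Write $\psi_S(x)=\min(\log_+(x^2),S)$.

\begin{lemma}\label{lem:bias}
As $S\to\infty$,
\[
\E[\rho_0^2\psi_S(\rho_0)]\les1+\Lambda(S),\qquad\E[d_0^2\psi_S(d_0)]=(\kappa+o(1))\,\varsigma^2\Lambda(S)+O(1).
\]
\end{lemma}

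\begin{proof}
Let $A=(0,t_0)\times[-4t_0,4t_0)$ and $\Pi=\Pi(A)$, and let $X$ be $\rho_0$ or $d_0$. By Lemma \ref{lem:str}-(ii) and Minkowski's inequality,
\begin{align}\label{c4}
\E[X^4|N_1]\les\Pi^4 .
\end{align}
For the terms $P_i$, one integrates out the large atoms of the next strip, using \eqref{expf} with $p=1$. Since $y|\log y|\le1+y^2$,
\[
X^2|\psi_S(X)-\psi_S(\Pi)|\le X^2|\log(X^2/\Pi^2)|\le\Pi^2+X^4/\Pi^2 .
\]
Hence $\E[X^2\psi_S(X)]=\E[X^2\psi_S(\Pi)]+O(1)$.

Put $\psi_i=\psi_S(1+|z_i|)$, where $z_i$ runs over the large atoms in $A$. Then $\psi_S(\Pi)=\min(\sum_i\psi_i,S)\ge S\big(1-\prod_i(1-\psi_i/S)\big)$. Bonferroni's inequality gives
\[
0\le\sum_i\psi_i-\psi_S(\Pi)\le\frac1S\sum_{i<j}\psi_i\psi_j .
\]
By \eqref{c4} and the Mecke formula, $\E[X^2\sum_i\psi_i]\les1+\Lambda(S)$ and $\E[X^2\sum_{i<j}\psi_i\psi_j]\les(1+\Lambda(S))^2$. This proves the first assertion. Since $\Lambda(S)=o(S)$, it also gives
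\begin{align}\label{mecke}
\E[d_0^2\psi_S(d_0)]=\int_A\int_{|z|>1}\psi_S(1+|z|)\,\E(d_0+D_\xi d_0)^2\,\nu(dz)\,ds\,dy+o(\Lambda(S))+O(1).
\end{align}

For almost every $\xi$ in strip $0$, we have $\E[D_\xi d_1|\eta_{-1},\eta_0]=0$. So $D_\xi d_0$ and $D_\xi d_1$ are orthogonal, and their sum is $\int_\R D_\xi u(t_0,x)\,dx$. By stationarity,
\begin{align}\label{Dd}
\int_A\E(D_\xi d_0)^2\,ds\,dy=2t_0\int_0^{t_0}\E\Big(\int_\R D_{s,0,z}u(t_0,x)\,dx\Big)^2ds .
\end{align}
By linearity, $D_\xi u(t,x)=z\,u(s,y)v(t,x)$. Here $v$ is independent of $u(s,y)$, and it solves \eqref{mild} from time $s$ with $G_{t-s}(x-y)$ in place of the constant $1$; see \cite[Section 3]{BZ24}. The function $f(t)=\int\E v(s+t,x)^2dx$ satisfies $f(t)=t/2+\lambda^2\int_0^t(t-r)f(r)\,dr$. Thus $f(t)=\sinh(\lambda t)/(2\lambda)$, and
\[
\E\Big(\int_\R v(s+t,x)\,dx\Big)^2=t^2+m_2\int_0^t(t-r)^2f(r)\,dr=\frac{2(\cosh(\lambda t)-1)}{\lambda^2}.
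\]
By \eqref{var}, the quantity \eqref{Dd} therefore equals
\[
\frac{4t_0z^2}{\lambda^2}\int_0^{t_0}\cosh(\lambda s)\big[\cosh(\lambda(t_0-s))-1\big]ds=\frac{2t_0z^2(\vartheta\cosh\vartheta-\sinh\vartheta)}{\lambda^3}=\kappa\varsigma^2z^2 .
\]
Expand the square in \eqref{mecke}. The terms $d_0^2$ and $2d_0D_\xi d_0$ contribute $O(1)$, since $\int_{|z|>1}|z|\log(1+|z|)\,\nu(dz)<\infty$. The remaining term contributes $\kappa\varsigma^2\Lambda(S)+O(1)$.
\end{proof}

\subsection{A coupling with the Ornstein--Uhlenbeck process}

Let $U$ denote a continuous centered Gaussian process with covariance $e^{-|s-s'|/2}$. For integers $j\ge0$, define $r_j>0$ by
\[
r_j^2=\max\big(\tfrac12,\ \varsigma^{-2}\,\E[d_0^2;d_0^2\le e^j]\big).
\]
Then $r_j\uparrow1$. The use of truncated variances in strong approximation goes back to Major \cite{Maj}.

\begin{proposition}\label{prop:coup}
One can construct $U$ on an extension of the probability space so that the errors $\Delta_j=\sup_{j\le s<j+1}|\wt F_{e^s}-r_jU_s|$ satisfy
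\[
\sum_{j\le J}\Delta_j=O\big(J^{-1/11}(\Lambda(J)+\sqrt J)\big)\qquad\text{almost surely.}
\]
\end{proposition}

\begin{proof}
Set $\tau_j=\E[\rho_0^2\exp(-|j-\log\rho_0^2|/8)]$. Then $\tau_i\le e^{|i-j|/8}\tau_j$, and in particular $e^{-j/8}\les\tau_j$. Summing under the expectation and using Lemma \ref{lem:bias}, we get
\begin{align}\label{tau1}
\sum_j\tau_j<\infty,\qquad\sum_{j\le J}j\tau_j\les1+\E[\rho_0^2\psi_J(\rho_0)]\les1+\Lambda(J).
\end{align}
A pointwise comparison of the integrands gives
\begin{align}\label{tau2}
e^{j/2}R(e^{j/2})\le\tau_j,\qquad e^{-j/4}\,\E\min(\rho_0,e^{j/2})^{5/2}\le\tau_j .
\end{align}
Call a random sequence $(\xi_j)$ \emph{small} if $\E\min(1,|\xi_j|^{5/2})\les\tau_j$. Finite sums of small sequences are small. If $\E|\xi_j|^p\les\tau_j$ for some $p\in[1,\frac52]$, then $(\xi_j)$ is small. By Jensen's inequality, so is the accumulated sequence $\sum_{i\le j}e^{(i-j)/2}|\xi_i|$. We first show that $(\Delta_j)$ is small.

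\step{Step (i): truncation.}
Let $E_0=\{k\ge1:2t_0k<e\}$ and $E_j=\{k:e^j\le2t_0k<e^{j+1}\}$ for $j\ge1$. For $k\in E_j$, put $\zeta_k=\wh d_k(e^{j/2})+\wh d_{-k}(e^{j/2})$ and write $\E\zeta_k^2=2\varsigma^2v_j$. The $\zeta_k$ are centered, uncorrelated and $1$-dependent. By \eqref{trunc} and \eqref{tau2},
\begin{align}\label{tau3}
e^{-j/2}\sum_{k\in E_j}\E|d_k+d_{-k}-\zeta_k|\les\tau_j,\qquad|v_j-r_j^2|+|r_{j+1}^2-r_j^2|\les\tau_j,
\end{align}
and $\E|\zeta_k|^{5/2}\les e^{j/4}\tau_j$ for $k\in E_j$.

\step{Step (ii): blocks.}
Cut $E_j$ into $O(e^{j/2})$ consecutive blocks of length at most $\lceil e^{j/2}\rceil$, and delete the first index of each block. The sums of the $\zeta_k$ over the shortened blocks $B$ are independent, also for different $j$. Let $\zeta_B^*$ be the largest absolute partial sum within $B$. Apply the inequalities of Doob and Rosenthal to the even and the odd indices separately. This gives
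\[
e^{-5j/4}\sum_{B\subset E_j}\E(\zeta_B^*)^{5/2}\les e^{-5j/4}e^{j/2}\big(e^{5j/8}+e^{3j/4}\tau_j\big)\les\tau_j .
\]
The largest absolute partial sum of the deleted terms in $E_j$ has second moment $O(e^{j/2})$. Both bounds also hold for independent Gaussian variables with the same variances.

Apply (T4) with $p=\frac52$ to the block sums, independently for each $j$. After extending the probability space, we may write the resulting Gaussian variables as the block sums of
\[
\zeta_k'=\varsigma\sqrt{2v_j}\,(W_k-W_{k-1}),\qquad k\in E_j,
\]
for a standard Brownian motion $W$. Within $E_j$, the errors come from truncation, deleted terms, incomplete blocks, and (T4). After division by $e^{j/2}$, each has a moment of order $1$, $2$ or $\frac52$ that is $O(\tau_j)$. Accumulating them, we see that
\[
e^{-j/2}\max_{2t_0n<e^{j+1}}\Big|M_n-\sum_{k\le n}\zeta_k'\Big|\qquad\text{is small.}
\]

\step{Step (iii): the remaining errors.}
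By Doob's inequality and \eqref{tau3},
\[
e^{-j/2}\,\E\max_{2t_0n<e^{j+1}}\Big|\sum_{k\le n}\zeta_k'-\varsigma\sqrt2\,r_jW_n\Big|\les\sum_{i\le j}e^{(i-j)/2}\sum_{l=i}^j\tau_l\les\tau_j .
\]
A union bound and \eqref{tau2} show that $e^{-j/2}\max_{|n|\le Ce^j}\rho_n$ is small. A union bound also shows that $e^{-j/2}\sup_{x\le Ce^j}|W_x-W_{\lfloor x\rfloor}|$ is small.

Define $U_s=W_x/\sqrt x$ with $x=e^s/(2t_0)$. By \eqref{var}, $\varsigma\sqrt2\,W_x/\s_{e^s}=U_s(1+O(e^{-s/2}))$. Together with \eqref{mart}, these estimates show that $(\Delta_j)$ is small.

\step{Step (iv): summation.}
By \eqref{tau1}, $\Delta_j\to0$ almost surely. The nondecreasing sequence $\Sigma_J=\sum_{j\le J}j\min(1,\Delta_j^{5/2})$ has mean $O(1+\Lambda(J))$. Use Markov's inequality and the Borel--Cantelli lemma along $J=2^i$, together with $\Lambda(2J)\le2\Lambda(J)$. This gives $\Sigma_J=O((1+\Lambda(J))\log^2J)$ almost surely. By H\"older's inequality,
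\[
\sum_{j\le J}\Delta_j\le O(1)+\Sigma_J^{2/5}\Big(\sum_{j=1}^Jj^{-2/3}\Big)^{3/5}=O\big((1+\Lambda(J))^{2/5}(\sqrt J)^{3/5}J^{-1/10}\log J\big).
\]
The proposition follows.
\end{proof}

\subsection{Conclusion of the proof}

Let $\ell_S(x)$ be the jointly continuous occupation density of $U$ on $[0,S]$. The stationary sequence
\[
A_j=1+\sup_{j\le s\le j+1}|U_s|+\sup_x\big(\ell_{j+1}(x)-\ell_j(x)\big)
\]
has moments of all orders, by the Barlow--Yor inequality \cite{BY}. Hence $A_j=O(j^{1/20})$ almost surely. Put
\[
\Gamma_S(x)=\int_0^S\big(\ind_{\{\wt F_{e^s}\le x\}}-\Phi(x)\big)ds .
\]
Define $\Gamma_S^U$ and $\Gamma_S^r$ in the same way, with $U_s$ and $r_{\lfloor s\rfloor}U_s$ in place of $\wt F_{e^s}$. For $S=\log T$, we have $S\,\dK(\mu_T,\g)=\|\Gamma_S\|_\infty$ and $S\,\dW(\mu_T,\g)=\|\Gamma_S\|_{L^1}$. The following lemma is proved in Appendix \ref{APP}.

\begin{lemma}\label{lem:OU}
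Almost surely, after division by $\sqrt{2S\log\log S}$, both $\|\Gamma_S^U\|_\infty$ and $|\Gamma_S^U(0)|$ have upper limit $\sqrt{\log2}$, and both $\|\Gamma_S^U\|_{L^1}$ and $|\int\Gamma_S^U(x)\,dx|$ have upper limit $2$.
\end{lemma}

Write $\|\cdot\|=\|\cdot\|_\infty+\|\cdot\|_{L^1}$ and $\mathsf k(x)=x\varphi(x)$. We claim that, almost surely,
\begin{align}\label{expand}
\Big\|\Gamma_S-\Gamma_S^U-\frac\kappa2\Lambda(S)\,\mathsf k\Big\|=o\big(\Lambda(S)+\sqrt S\big).
\end{align}
For $s\in[j,j+1)$, the indicators in $\Gamma_S$ and $\Gamma_S^r$ differ only if $|r_jU_s-x|\le\Delta_j$. So Proposition \ref{prop:coup} gives
\[
\|\Gamma_S-\Gamma_S^r\|\les\sum_{j\le S}A_j\Delta_j=o\big(\Lambda(S)+\sqrt S\big).
\]

Next, put $\delta_j=-\log r_j\downarrow0$ and $\mathfrak d(S)=\int_0^S\delta_{\lfloor s\rfloor}ds$. We have $\delta_j=(\frac12+o(1))\varsigma^{-2}\E[d_0^2;d_0^2>e^j]$ and $\int_0^S\E[d_0^2;d_0^2>e^s]\,ds=\E[d_0^2\psi_S(d_0)]$. Hence Lemma \ref{lem:bias} gives
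\begin{align}\label{dS}
\mathfrak d(S)=(\kappa/2+o(1))\Lambda(S)+O(1).
\end{align}
Let $\mathsf k_S(x)=x\ell_S(x)$ and $S(v)=\min(S,\#\{j:\delta_j>v\})$. The occupation formula and the substitution $y=xe^v$ give
\[
\Gamma_S^r(x)-\Gamma_S^U(x)=\int_0^{\delta_0}\mathsf k_{S(v)}(xe^v)\,dv,\qquad\int_0^{\delta_0}S(v)\,dv=\mathfrak d(S).
\]
The increments $\mathsf k_{j+1}-\mathsf k_j$ form a stationary ergodic sequence in the separable Banach space $C_0(\R)\cap L^1(\R)$. They have mean $\mathsf k$ and norm at most $2A_j^2$. By the ergodic theorem, for each $\eps>0$ there is an almost surely finite $C_\eps$ such that $\|\mathsf k_S-S\mathsf k\|\le\eps S+C_\eps$ for all $S\ge0$. For $v\ge0$, the map $f\mapsto f(e^v\cdot)$ does not increase the norm, and $\|\mathsf k(e^v\cdot)-\mathsf k\|\le Cv$. Therefore
\[
\|\Gamma_S^r-\Gamma_S^U-\mathfrak d(S)\mathsf k\|\le\eps\,\mathfrak d(S)+C_\eps\delta_0+C\int_0^S\delta_{\lfloor s\rfloor}^2ds .
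\]
Since $\delta_j\to0$ and $\eps$ is arbitrary, this and \eqref{dS} prove \eqref{expand}.

Parts (ii) and (iii) of the theorem, and the upper bound in (i), follow from \eqref{expand} and Lemma \ref{lem:OU}, because $\|\mathsf k\|_\infty=(2\pi e)^{-1/2}$ and $\|\mathsf k\|_{L^1}=\sqrt{2/\pi}$. If $\limsup\beta_T/\eps_T=\infty$, the lower bound in (i) follows from (iii). Otherwise, note that $\mathsf k(0)=0$ and $\int\mathsf k=0$. Then \eqref{expand} and Lemma \ref{lem:OU} give $\limsup\dK(\mu_T,\g)/\eps_T\ge\sqrt{\log2}$ and $\limsup\dW(\mu_T,\g)/\eps_T\ge2$. This completes the proof.\qed

\appendix

\section{Proofs of Lemmas \ref{lem:str} and \ref{lem:OU}}\label{APP}

\begin{proof}[Proof of Lemma \ref{lem:str}]
The small jumps are independent of $N_1$. We may therefore condition on $N_1$ and regard the large atoms $(s_i,y_i,z_i)_{i\le n}$ in $K_{t,x}$ as deterministic. Consider predictable fields $v$ on $K_{t,x}\cup\{(t,x)\}$, with the norm $\sup_{s,y}e^{-\beta s}\|v(s,y)\|_{L^4(\Omega)}$. The integral operator in \eqref{mild} is $\mathcal T_0+\sum_{i=1}^nz_i\mathcal T_i$. Here $\mathcal T_0$ comes from the drift and the small jumps, and
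\[
\mathcal T_iv(s,y)=G_{s-s_i}(y-y_i)\,v(s_i,y_i),\qquad\|\mathcal T_i\|\le\tfrac12 .
\]
Rosenthal's inequality for Poisson integrals (see \cite{BN}) and H\"older's inequality give
\[
\E|\mathcal T_0v(s,y)|^4\le C\int_0^s\sup_{y'}\E|v(r,y')|^4\,dr .
\]
So $\|\mathcal T_0\|\le\frac12$ for some $\beta$ that depends only on $(\nu,\fb,t_0)$.

The Picard iterates are partial sums of the series of all words in $\mathcal T_0,z_1\mathcal T_1,\dots,z_n\mathcal T_n$, applied to the constant $1$. A word vanishes unless its atoms are applied in strictly increasing order of time. The norms of the remaining words sum to at most $2\prod_i(1+|z_i|)$. Thus the iterates converge conditionally in $L^4$, and (ii) holds. Each iterate has the property stated in (i), and so does the limit.

For (iii), suppose first that $\nu(|z|>1)>0$. Let $\mathcal O$ be the event that $\eta_0$ has exactly one large atom $(s,y,z)$, while $\eta_{-1},\eta_1,\eta_0'$ have none. Then $\PP(\mathcal O)>0$. On $\mathcal O$, the series above gives $Z=A+zB$. Given $\mathcal O$, the pair $(A,B)$ is independent of $z$, and $A$ is centered and independent of $(s,y,z)$. Moreover,
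\[
B=\int_\R\big(\mathcal R\,\mathcal T_1\mathcal R1\big)(t_0,x)\,dx,\qquad\mathcal R=\sum_{j\ge0}\mathcal T_0^j .
\]
Taking expectations removes the small jumps. Since $\int G_t(x)\,dx=t$, we find
\[
\E[B\,|\,\mathcal O,s,y]=f_1(s)f_2(t_0-s),
\]
where $f_1,f_2$ solve $f''=\fb f$ with initial data $(1,0)$ and $(0,1)$. This product is nonzero for almost every $s$. Hence $\PP(Z\ne0)>0$ and $\PP(B\ne0\,|\,\mathcal O)>0$.

Choose $C\ge1$ such that $\PP(|A|\le C,\ |B|\ge2/C\,|\,\mathcal O)>0$. On this event, $x\ge C$ and $|z|>Cx$ imply $|Z|>x$. This gives the tail bound.

If $\nu(|z|>1)=0$, the tail bound is trivial. To see that $\PP(Z\ne0)>0$ in this case, repeat the argument with the threshold $1$ replaced by an $\eps>0$ such that $\nu(|z|>\eps)>0$. This only changes the value of $\fb$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:OU}]
Let $\mathcal C$ be a class of Borel functions with $|f(x)|\le1+|x|$, and put $v(f)=2\int_0^\infty\Cov(f(U_0),f(U_s))\,ds$. We first show that
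\begin{align}\label{LIL}
\limsup_{S\to\infty}\frac{\sup_{f\in\mathcal C}|\int f(x)(\ell_S(x)-S\varphi(x))\,dx|}{\sqrt{2S\log\log S}}=\sup_{f\in\mathcal C}\sqrt{v(f)}\qquad\text{almost surely.}
\end{align}
The numerator is a continuous seminorm of $\ell_S-S\varphi$ in the Hilbert space $\mathcal H=L^2(\R,(1+x^2)^2dx)$.

Let $T_0$ be the first zero of $U$. Let $T_{i+1}$ be the first zero that follows the first visit to $1$ after $T_i$. These times have moments of all orders. The elements
\[
\xi_i=\ell_{T_{i+1}}-\ell_{T_i}-(T_{i+1}-T_i)\varphi
\]
are i.i.d. Since $\|\ell_{T_1}\|_{\mathcal H}\les\sum_jA_j^3\ind_{\{T_1>j\}}$, they are square integrable, and by the ergodic theorem they are centered. As $\ell_S$ increases with $S$, the oscillation of $\ell_S-S\varphi$ on $[T_i,T_{i+1}]$ is also square integrable. It is therefore $o(\sqrt i)$ almost surely.

By the compact law of the iterated logarithm in Hilbert space \cite[Chapter 8]{LT}, the sequence $\sum_{i<n}\xi_i/\sqrt{2n\log\log n}$ is almost surely relatively compact. Its cluster set is a deterministic compact set, on which each continuous linear functional $\phi$ has maximum $(\E\phi(\xi_0)^2)^{1/2}$. Moreover, $T_n/n\to\E(T_1-T_0)$, and
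\[
\frac{\E(\int f\xi_0\,dx)^2}{\E(T_1-T_0)}=v(f),
\]
because both sides are the variance in the CLT for $\int_0^Sf(U_s)\,ds$. This proves \eqref{LIL}.

For $f=\ind_{(-\infty,x]}$, we have
\[
\Cov(f(U_0),f(U_s))=\frac1{2\pi}\int_0^{e^{-s/2}}\frac{e^{-x^2/(1+r)}}{\sqrt{1-r^2}}\,dr .
\]
This is largest at $x=0$, where $v(f)=\frac2\pi\int_0^1\frac{\arcsin r}{r}\,dr=\log2$. If $f$ is $1$-Lipschitz with $f(0)=0$, then $\Cov(f(U_0),f(U_s))\le e^{-s/2}\Var f(Y)\le e^{-s/2}$. So $v(f)\le4$, with equality for $f(x)=x$. The lemma follows by applying \eqref{LIL} to these two classes and to their extremal elements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} R.~M. Balan, H.~E. Kouam\'e, and W.~D. Stephenson, \emph{Almost sure CLT for hyperbolic Anderson model with L\'evy colored noise}, arXiv:2602.24189.

\bibitem{BLW} R.~M. Balan, M. Le Gall, and J. Wang, \emph{Gaussian fluctuations for the parabolic Anderson model with L\'evy white noise}, arXiv:2607.02742.

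\bibitem{BN} R.~M. Balan and C.~B. Ndongo, \emph{Intermittency for the wave equation with L\'evy white noise}, Statist. Probab. Lett. \textbf{109} (2016).

\bibitem{BS} R.~M. Balan and W.~D. Stephenson, \emph{Gaussian fluctuations for hyperbolic Anderson model with L\'evy colored noise}, arXiv:2602.23137.

\bibitem{BXZ} R.~M. Balan, P. Xia, and G. Zheng, \emph{Almost sure central limit theorem for the hyperbolic Anderson model with L\'evy white noise}, arXiv:2310.10784.

\bibitem{BZ24} R.~M. Balan and G. Zheng, \emph{Hyperbolic Anderson model with L\'evy white noise: spatial ergodicity and fluctuation}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{BZ26} R.~M. Balan and G. Zheng, \emph{Central limit theorem for stochastic nonlinear wave equation with pure-jump L\'evy white noise}, Electron. J. Probab. (2026), arXiv:2504.18672.

\bibitem{BY} M.~T. Barlow and M. Yor, \emph{Semi-martingale inequalities via the Garsia--Rodemich--Rumsey lemma, and applications to local times}, J. Funct. Anal. \textbf{49} (1982).

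\bibitem{Ber} I. Berkes, \emph{On the almost sure central limit theorem and domains of attraction}, Probab. Theory Related Fields \textbf{102} (1995).

\bibitem{BD93} I. Berkes and H. Dehling, \emph{Some limit theorems in log density}, Ann. Probab. \textbf{21} (1993).

\bibitem{BD94} I. Berkes and H. Dehling, \emph{On the almost sure central limit theorem for random variables with infinite variance}, J. Theoret. Probab. \textbf{7} (1994).

\bibitem{BDM} I. Berkes, H. Dehling, and T.~F. M\'ori, \emph{Counterexamples related to the a.s.\ central limit theorem}, Studia Sci. Math. Hungar. \textbf{26} (1991).

\bibitem{BU} A.~A. Borovkov and S.~A. Utev, \emph{On an inequality and a related characterization of the normal distribution}, Theory Probab. Appl. \textbf{28} (1984).

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

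\bibitem{Bro} G.~A. Brosamler, \emph{An almost everywhere central limit theorem}, Math. Proc. Cambridge Philos. Soc. \textbf{104} (1988).

\bibitem{CH} M. Cs\"org\H{o} and L. Horv\'ath, \emph{Invariance principles for logarithmic averages}, Math. Proc. Cambridge Philos. Soc. \textbf{112} (1992).

\bibitem{Ess} C.~G. Esseen, \emph{On the concentration function of a sum of independent random variables}, Z. Wahrsch. Verw. Gebiete \textbf{9} (1968).

\bibitem{Gor} M.~I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR \textbf{188} (1969).

\bibitem{HNV} J. Huang, D. Nualart, and L. Viitasaari, \emph{A central limit theorem for the stochastic heat equation}, Stochastic Process. Appl. \textbf{130} (2020).

\bibitem{Jim} J.~J. Jim\'enez, \emph{Stochastic wave equation with heavy-tailed noise: uniqueness of solutions and past light-cone property}, arXiv:2310.05907.

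\bibitem{LP} M.~T. Lacey and W. Philipp, \emph{A note on the almost sure central limit theorem}, Statist. Probab. Lett. \textbf{9} (1990).

\bibitem{LaP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LM} R. Li and D. Milesis, \emph{Gaussian fluctuations of measurable observables of stochastic partial differential equations}, arXiv:2612.17288.

\bibitem{Maj} P. Major, \emph{An improvement of Strassen's invariance principle}, Ann. Probab. \textbf{7} (1979).

\bibitem{PS} M. Peligrad and Q.-M. Shao, \emph{A note on the almost sure central limit theorem for weakly dependent random variables}, Statist. Probab. Lett. \textbf{22} (1995).

\bibitem{Ross} N. Ross, \emph{Fundamentals of Stein's method}, Probab. Surv. \textbf{8} (2011).

\bibitem{Sak} A.~I. Sakhanenko, \emph{Estimates in an invariance principle}, in: Limit Theorems of Probability Theory, Trudy Inst. Mat. \textbf{5}, Nauka, Novosibirsk, 1985.

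\bibitem{Sch} P. Schatte, \emph{On strong versions of the central limit theorem}, Math. Nachr. \textbf{137} (1988).

\end{thebibliography}

\end{document}
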